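\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title[Germs without non-degenerate characteristic directions]{Orders of vanishing and tangent to the identity germs without non-degenerate characteristic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mongodi and Ruggiero on a family of tangent to the identity germs $f:(\C^3,0)\to(\C^3,0)$ whose lifts to suitable modifications have only degenerate characteristic directions. We compare orders of vanishing in the equation $\pi\circ\wt f=f\circ\pi$, and use neither a resolution of singularities nor normal forms. The argument applies to every regular modification adapted to $f$. It requires a single genericity condition, which we show cannot be dropped.
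\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we explain by an elementary argument why certain tangent to the identity germs in $\C^3$ do not acquire non-degenerate characteristic directions under blow-ups.

Such directions are the basic source of invariant petals in several variables: by the work of \'Ecalle \cite{Eca} and Hakim \cite{Hak}, each of them is tangent to a parabolic curve. In dimension $2$, Abate \cite{Aba} adapted the method of Camacho and Sad \cite{CS} to prove that a germ with an isolated fixed point always has a non-degenerate characteristic direction after finitely many blow-ups, and hence has parabolic curves. We refer to \cite{Lop} for a recent survey.

Dimension $3$ is different. G\'omez-Mont and Luengo \cite{GL} found vector fields without separatrices, and Abate and Tovena \cite{AT} derived from them germs without robust parabolic curves. These germs still have non-degenerate characteristic directions. Mongodi and Ruggiero \cite{MR} then showed that Abate's strategy itself can fail. Starting from a rational map of Ivashkovich \cite{Iva}, they introduced the family
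\begin{equation}\label{eqn:example}
f(x,y,z)=\big(x+yz(y-z)+P,\ y+x(x^2-z^2)+Q,\ z+xz(y-z)+R\big),
\end{equation}
where $P,Q,R$ are holomorphic and vanish to order at least $4$ at $0$. Their main result \cite[Theorem A]{MR} states that, for generic $f$, the lift of $f$ has only degenerate characteristic directions at all points of the exceptional divisor of any regular modification that is strongly adapted to $f$ and dominates a certain resolution $\pi_0$ of the infinitesimal generator. (The terminology is recalled in Section~\ref{sec:background}.)

We prove the following stronger statement, where $R_{040}$ is the coefficient of $y^4$ in $R$.

\begin{introthm}\label{thm:main}
Let $f$ be a germ of the form \eqref{eqn:example} with $R_{040}\neq0$. Let $\pi:X\to(\C^3,0)$ be a regular modification, $\wt f$ the lift of $f$ to $X$, and $p\in\pi^{-1}(0)$.
\begin{enumerate}
\item[(i)] If $\wt f$ is holomorphic and tangent to the identity at $p$, then its non-exceptional characteristic directions at $p$ are degenerate.
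\item[(ii)] If $\pi$ is adapted to $f$, then $\wt f$ is holomorphic and tangent to the identity at $p$, and all its characteristic directions at $p$ are degenerate.
\end{enumerate}
\end{introthm}

Part (ii) contains \cite[Theorem A]{MR}, because strongly adapted modifications are adapted, and $R_{040}\neq0$ is one of the genericity conditions imposed there. The other genericity conditions, and the domination of $\pi_0$, turn out to be unnecessary; the latter confirms an expectation stated in \cite[\S5.4.2]{MR}. The description of parabolic manifolds in \cite[Theorem B]{MR} is a separate result, which we do not revisit.

\medskip

The proof in \cite{MR} computes $\pi_0$ chart by chart, and then follows four classes of singularities through all the allowed blow-ups of points and curves. We work instead at the single point $p$, with two integers: the order $m$ of $\pi$ and the order $k+1$ of $\wt f-\id$. Let $H$ be the cubic part of $f$. A non-degenerate non-exceptional direction forces $k>2m$, and forces the leading term of $\pi$ to point along one of the five lines where $H$ vanishes. Along four of them $DH$ is not nilpotent, and iterated differences of $f$ give the opposite inequality $k\le2m$. Along the fifth, the chain rule for Jacobian determinants gives $R_{040}=0$.

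The argument with iterated differences is modelled on the classical way of measuring the irregularity of a linear differential system by the growth of the iterates of the connection, due to Katz and to G\'erard and Levelt (see \cite[Chapter II, \S1]{Del} and \cite{GeL}). It is also close to the characterization of log-canonical singularities of vector fields by a non-nilpotent linear part \cite{MP}. None of these results is used below, nor is any result of \cite{MR}.

\medskip

The paper is organized as follows. Section~\ref{sec:background} fixes the terminology and checks that lifts to adapted modifications fix the exceptional divisor. Section~\ref{sec:example} collects the facts we need on the cubic part of $f$. In Section~\ref{sec:study} we prove Theorem~\ref{thm:main}, and show that the condition on $R_{040}$ cannot be omitted.

\section{Background}\label{sec:background}

\subsection{Characteristic directions}

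Let $\phi$ be a holomorphic germ at $0\in\C^3$, whose values are scalars, vectors or matrices. We denote by $\ord\phi$ the smallest degree appearing in its Taylor series (with $\ord0=\infty$), and by $\ini(\phi)$ its homogeneous part of that degree. The symbol $O(j)$ stands for any germ of order at least $j$. If $a$ is scalar, then $\ord(a\phi)=\ord a+\ord\phi$ and $\ini(a\phi)=\ini(a)\ini(\phi)$.

\begin{defi}
A germ $g:(\C^3,0)\to(\C^3,0)$, $g\ne\id$, is \emph{tangent to the identity} if $\ord(g-\id)=k+1$ with $k\geq1$. Set $G=\ini(g-\id)$. The direction of a vector $v\neq0$ is \emph{characteristic} if $G(v)=\lambda v$ for some $\lambda\in\C$. It is \emph{degenerate} if $\lambda=0$, and \emph{non-degenerate} otherwise.
\end{defi}

We attach to $g$ the difference operator $\Delta\phi=\phi\circ g-\phi$. If $\phi=\phi_j+O(j+1)$, with $\phi_j$ homogeneous of degree $j$ (possibly zero), Taylor's formula gives
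\begin{equation}\label{eqn:taylor}
\Delta\phi=D\phi_j\cdot G+O(j+k+1).
\end{equation}
In particular,
\begin{equation}\label{eqn:gain}
\ord\Delta\phi\geq\ord\phi+k\qquad\text{for every }\phi.
\end{equation}

\subsection{Modifications}

A \emph{regular modification} $\pi:X\to(\C^3,0)$ is a composition of blow-ups of smooth centers, the first being the origin, and the others lying above it. Its \emph{exceptional divisor} is $E=\pi^{-1}(0)$. Since $\pi$ factors through the blow-up of the origin, near any $p\in E$ we can write
\[
\pi=r\,u,\qquad\text{with $r$ scalar, $u$ vector-valued and } u(p)\neq0.
\]
Thus $r$ generates the ideal of the components of $\pi$, and $E=\{r=0\}$ near $p$. The direction of a tangent vector $v$ at $p$ is \emph{exceptional} if it lies in the tangent cone of $E$. In coordinates centered at $p$ this means $\ini(r)(v)=0$, or equivalently $\ini(\pi)(v)=0$.

\subsection{Infinitesimal generators}

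The \emph{infinitesimal generator} of a tangent to the identity germ $g$ is the formal vector field $\chi$ determined, as an operator on formal power series, by either of the identities
\[
\chi=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\Delta^n,\qquad \Delta=\sum_{n\geq1}\frac{\chi^n}{n!}.
\]
Its \emph{saturation} $\hat\chi$ is obtained by dividing $\chi$ by the greatest common divisor of its coefficients.

\begin{defi}
A regular modification is \emph{adapted} to $f$ if each center is invariant under the saturated generator $\hat\chi$ of the corresponding lift of $f$. That is, at each point of the center, its ideal $I$ satisfies $\hat\chi(I)\subset I$. It is \emph{strongly adapted} if the centers lie in the singular locus of $\hat\chi$; this clearly implies that it is adapted.
\end{defi}

The next lemma is routine. It shows in particular, by induction, that this definition makes sense.

\begin{lem}\label{lem:adapted}
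Let $f$ be of the form \eqref{eqn:example} and let $\pi$ be a regular modification adapted to $f$. At every $p\in E$ the lift $\wt f$ is holomorphic, and $r^2$ divides $\wt f-\id$ in local coordinates. Hence $\wt f$ is tangent to the identity at $p$, and every exceptional direction is a degenerate characteristic direction.
\end{lem}

\begin{proof}
We use induction on the number of blow-ups. Write $\pi=\pi'\circ\sigma$, where $\sigma$ is the last blow-up. Only the points above its center need attention. Let $q$ be a point of the center, $I\subset\cO_q$ its ideal, and $\Delta$ the difference operator of the lift $g$ of $f$ by $\pi'$. Let $\mathfrak a\subset\cO_q$ be the square of the ideal of the components of $\pi'$. We claim that
\begin{equation}\label{eqn:ideals}
\Delta(\cO_q)\subset\mathfrak a,\qquad \Delta(I)\subset\mathfrak aI.
\end{equation}
If $\pi'=\id$, this holds because $f-\id=O(3)$. Otherwise $\mathfrak a$ is principal, and the first inclusion is the induction hypothesis. It implies that the coefficients of $\chi$ lie in $\mathfrak a$, so that $\chi=h\hat\chi$ with $h\in\mathfrak a$. (We work in the completion of $\cO_q$, which does not affect membership in ideals.) Then $\chi(I)\subset\mathfrak aI\subset I$, hence $\chi^n(I)\subset\mathfrak aI$ for all $n\geq1$, and the second inclusion follows.

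Take coordinates at $q$, some of which generate $I$. In a chart of $\sigma$, one of these generators, say $a$, generates the pull-back of $I$. Each coordinate of the chart is either an old coordinate $c$, or a quotient $b/a$ with $b\in I$. Above $q$ the pull-back of $\mathfrak a$ is $\langle r^2\rangle$, so \eqref{eqn:ideals} shows that $\Delta c$, $(\Delta a)/a$ and $(\Delta b)/a$ are holomorphic multiples of $r^2$. The same is then true of
\[
\frac{b\circ g}{a\circ g}-\frac ba=\frac{(\Delta b)/a-(b/a)(\Delta a)/a}{1+(\Delta a)/a}.
\]
This proves the first assertion. The others follow, since $\ini(r)^2$ divides $\ini(\wt f-\id)$.
\end{proof}

\section{The example}\label{sec:example}

All germs of the form \eqref{eqn:example} satisfy $f=\id+H+O(4)$, where
\[
H=\begin{pmatrix}yz(y-z)\\ x(x^2-z^2)\\ xz(y-z)\end{pmatrix},\qquad
DH=\begin{pmatrix}0&2yz-z^2&y^2-2yz\\ 3x^2-z^2&0&-2xz\\ z(y-z)&xz&x(y-2z)\end{pmatrix}.
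\]
Following the labelling of \cite{MR}, we set
\[
v_1=(0,0,1),\quad v_2=(0,1,1),\quad v_3=(1,1,1),\quad v_4=(-1,1,1),\quad v_5=(0,1,0).
\]

\begin{lem}\label{lem:example}
Let $f$ be of the form \eqref{eqn:example}.
\begin{enumerate}
\item[(a)] The characteristic directions of $f$ are those of $v_1,\dots,v_5$, and all are degenerate.
\item[(b)] The matrix $DH(v_j)$ is not nilpotent for $j=1,\dots,4$.
\item[(c)] $\det Df=1+x(y-2z)+O(3)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $H(v_j)=0$ for all $j$. Conversely, let $H(v)=\lambda v$ with $v=(x,y,z)\neq0$. If $z=0$, then $\lambda x=0$ and $x^3=\lambda y$; hence $x=0$, and we get $v_5$. If $z\neq0$, we scale to $z=1$. Then $\lambda=x(y-1)$, and
\[
(y-1)(y-x^2)=0,\qquad x(x^2-1)=xy(y-1).
\]
For $y=1$ we get $v_2,v_3,v_4$. For $y\neq1$ we have $y=x^2$ and $x(x^2-1)^2=0$, hence $x=y=0$, and we get $v_1$.

(b) The eigenvalues of $DH(v_1)$ are $0,\pm1$, and those of $DH(v_2)$ are $0,\pm i$. The traces of $DH(v_3)$ and $DH(v_4)$ are $-1$ and $1$.

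(c) Since $Df=\mathrm{Id}+DH+O(3)$, we have $\det Df=1+\tr DH+O(3)$.
\end{proof}

\section{Birational study}\label{sec:study}

Throughout this section $f$ is of the form \eqref{eqn:example}, and $g,\pi:(\C^3,0)\to(\C^3,0)$ are holomorphic germs, with $g$ tangent to the identity, such that
\[
\pi\circ g=f\circ\pi,\qquad J:=\det D\pi\not\equiv0.
\]
The operator $\Delta$ is that of $g$, and we set
\[
m=\ord\pi,\qquad\Pi=\ini(\pi),\qquad k+1=\ord(g-\id),\qquad G=\ini(g-\id).
\]

\subsection{Leading terms}

\begin{lem}\label{lem:leading}
Suppose that $G(v)=\lambda v$ with $\lambda\neq0$ and $\Pi(v)\neq0$. Then $k>2m$, and $\Pi=\rho\,v_j$ for some $j\in\{1,\dots,5\}$ and some non-zero homogeneous polynomial $\rho$ of degree $m$. Moreover $D\rho\cdot G\not\equiv0$.
\end{lem}

\begin{proof}
We expand both sides of $\Delta\pi=(f-\id)\circ\pi$, using \eqref{eqn:taylor} for the left one:
\[
D\Pi\cdot G+O(m+k+1)=H\circ\Pi+O(3m+1).
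\]
By Euler's identity, $(D\Pi\cdot G)(v)=\lambda m\,\Pi(v)\neq0$. So the left side has order exactly $m+k$, and $m+k\geq3m$. Equality would give $H(\Pi(v))=\lambda m\,\Pi(v)$, which Lemma~\ref{lem:example}(a) forbids. Hence $k>2m$, and therefore $H\circ\Pi\equiv0$.

By Lemma~\ref{lem:example}(a) again, $\Pi$ takes values in the union of the five lines $\C v_j$. As $\C^3$ is irreducible, it takes values in one of them, that is, $\Pi=\rho\,v_j$. Finally, $(D\rho\cdot G)\,v_j=D\Pi\cdot G\not\equiv0$.
\end{proof}

\subsection{The directions $v_1,\dots,v_4$}

\begin{lem}\label{lem:nilpotent}
If $\Pi=\rho\,v_j$ and $DH(v_j)$ is not nilpotent, then $k\leq2m$.
\end{lem}

\begin{proof}
Define the iterated differences of $f$ by $F_0=\id$ and $F_{n+1}=F_n\circ f-F_n$. Formula \eqref{eqn:taylor}, applied to $f$, gives $F_n=H_n+O(2n+2)$, where the homogeneous maps $H_n$, of degree $2n+1$, are defined by $H_0=\id$ and $H_{n+1}=DH_n\cdot H$. Since $H(v_j)=0$, the Leibniz rule gives $DH_{n+1}(v_j)=DH_n(v_j)\,DH(v_j)$. Hence $DH_n(v_j)=DH(v_j)^n$, and
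\[
(DF_n)\circ\pi=\rho^{2n}\,DH(v_j)^n+O(2nm+1).
\]
As $DH(v_j)^n\neq0$, this matrix has order exactly $2nm$.

On the other hand, $\pi\circ g=f\circ\pi$ gives $F_n\circ\pi=\Delta^n\pi$, which has order at least $m+nk$ by \eqref{eqn:gain}. Differentiating, we get $\big((DF_n)\circ\pi\big)\cdot D\pi=O(nk)$. Multiplying on the right by the adjugate matrix of $D\pi$, we get $J\cdot\big((DF_n)\circ\pi\big)=O(nk)$. Thus
\[
\ord J+2nm\geq nk\qquad\text{for all }n.
\]
Since $\ord J$ is finite, $k\leq2m$.
\end{proof}

\subsection{The direction $v_5$}

\begin{lem}\label{lem:jacobian}
If $\Pi=\rho\,v_5$ and $D\rho\cdot G\not\equiv0$, then $R_{040}=0$.
\end{lem}

\begin{proof}
In this proof $x,y,z$ denote the three components of $\pi$. By hypothesis and \eqref{eqn:taylor},
\[
\ord y=m,\qquad\ord x>m,\qquad\ord z>m,\qquad\ord\Delta y=m+k.
\]
The equation $\pi\circ g=f\circ\pi$ reads
\[
\Delta x=yz(y-z)+P\circ\pi,\qquad\Delta y=x(x^2-z^2)+Q\circ\pi,\qquad\Delta z=xz(y-z)+R\circ\pi,
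\]
where $P\circ\pi$, $Q\circ\pi$ and $R\circ\pi$ are $O(4m)$. Taking its Jacobian determinant, we also get
\[
J\cdot\big((\det Df)\circ\pi\big)=(J+\Delta J)\det Dg.
\]
Here $\det Dg=1+O(k)$, and $\ord\Delta J\geq\ord J+k$ by \eqref{eqn:gain}. So the right side is $J+O(\ord J+k)$, and $(\det Df)\circ\pi=1+O(k)$. By Lemma~\ref{lem:example}(c), $x(y-2z)=O(k)+O(3m)$. Since $y-2z$ has order $m$, we obtain
\begin{equation}\label{eqn:ordx}
\ord x\geq\min(k,3m)-m.
\end{equation}
We now use the three equations in turn.

\smallskip
\emph{The equation for $\Delta y$.} If $k<3m$, then $Q\circ\pi$ has order greater than $m+k$. So does $x(x^2-z^2)$, by \eqref{eqn:ordx} and because $\ord(x^2-z^2)>2m$. This contradicts $\ord\Delta y=m+k$. Hence $k\geq3m$, and \eqref{eqn:ordx} gives $\ord x\geq2m$.

\smallskip
\emph{The equation for $\Delta x$.} By \eqref{eqn:gain} we have $\Delta x=O(5m)$, so $yz(y-z)=O(4m)$. Since $y(y-z)$ has order $2m$, we get $\ord z\geq2m$.

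\smallskip
\emph{The equation for $\Delta z$.} Now $\Delta z=O(5m)$ by \eqref{eqn:gain}, and $xz(y-z)=O(5m)$. Hence $R\circ\pi=O(5m)$. But $R\circ\pi=R_{040}\,\rho^4+O(4m+1)$, so $R_{040}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For (i), choose coordinates centered at $p$, and let $g$ be the germ of $\wt f$ at $p$. Since $\pi$ is a biholomorphism outside $E$, we have $J\not\equiv0$, and we are in the setting of this section. Suppose that $g$ has a non-degenerate characteristic direction which is not exceptional. Then Lemma~\ref{lem:leading} applies, and gives $k>2m$, $\Pi=\rho\,v_j$ and $D\rho\cdot G\not\equiv0$. The cases $j=1,\dots,4$ are excluded by Lemmas~\ref{lem:example}(b) and~\ref{lem:nilpotent}. The case $j=5$ is excluded by Lemma~\ref{lem:jacobian}, since $R_{040}\neq0$. This proves (i).

Part (ii) follows from (i) and Lemma~\ref{lem:adapted}. \qed

\subsection{Further remarks}

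\subsubsection{The genericity condition}

The hypothesis $R_{040}\neq0$ was used only for $j=5$. So Theorem~\ref{thm:main} holds for all $P,Q,R$ at the points $p$ that do not lie above the point $p_5$ corresponding to $v_5$ in the blow-up of the origin.

Above $p_5$ the hypothesis cannot be omitted. Take $P=R=0$ and $Q=y^4$. Blow up the origin and then $p_5$, and consider the chart $(a,t,b)\mapsto(at^2,t,bt^2)$. There the lift of $f$ is $(a+t^2b,\,t,\,b)$ modulo $t^3$, so the line $\{t=b=0\}$ is singular for $\hat\chi$. Blowing up this line gives a strongly adapted modification, with a chart $(a,t,b)\mapsto(at^2,t,bt^3)$ in which
\[
\wt f(a,t,b)\equiv\big(a+t^3(b-2a),\ t+t^4,\ b+t^3b(a-3)\big)\pmod{t^5}.
\]
At the origin of this chart, $[0:1:0]$ is a non-degenerate non-exceptional characteristic direction.

\subsubsection{Other models}

Lemmas~\ref{lem:leading}, \ref{lem:nilpotent} and~\ref{lem:jacobian} do not require $\pi$ to be a composition of blow-ups, or even to be bimeromorphic. When $R_{040}\neq0$, they show that for any holomorphic semiconjugacy $\pi\circ g=f\circ\pi$ with $\det D\pi\not\equiv0$, the map $\ini(\pi)$ vanishes on every non-degenerate characteristic direction of $g$. This applies, for instance, to the orbifold charts of weighted blow-ups.

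\end{document}
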